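# Rigidity and Quantized Drift of Vector Freak Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the semi-rational freak waves of the focusing Manakov system are characterized by their behavior at large times. A regular solution with $O(x^{-2})$ tails that approaches a family of Darboux solutions in $L^2$ as $t\to\pm\infty$, at any rate, is itself a Darboux solution. We then find all such solutions that leave the dark–bright soliton at the branch point of the spectrum and return to it. The soliton must drift as $\nu\ln|t|$ with an integer $\nu$, and the waves of Baronio, Degasperis, Conforti and Wabnitz are the only ones with $\nu=1$. The results hold for any number $n\ge2$ of components.

*Introduction.* Freak waves are short-lived crests that rise far above their surroundings [1]. Their basic model is the Peregrine solution of the nonlinear Schrödinger equation (NLSE) [2]. It has been seen in fibers and water tanks [3], and it is the first member of a rational hierarchy [4].

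Fields with several components, described by the Manakov system [5], support richer events. Guo and Ling found bright-dark-rogue waves [6]. Baronio, Degasperis, Conforti and Wabnitz [7] constructed a semi-rational family in which a dark–bright soliton arrives along a logarithmic trajectory, meets a Peregrine bump, and turns back. Later work searched systematically for semi-rational dressings [8], built them at every order [9], and treated many components and their asymptotics [10].

These works study solutions produced by a chosen construction. They leave open whether other solutions of the equation behave in the same way. Inverse scattering on a plane wave [11,12] does not answer this directly, because rogue waves are invisible to the usual scattering data [13]. Even the absence of reflection does not force a finite dressing, as the rogue waves of infinite order show on zero background [14]. Rigidity theorems are known for equations of Korteweg–de Vries type [15], but we know of no published one for dark–bright solitons on an unstable background.

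In this Letter we prove such a theorem, with no ansatz, smallness or spectral assumption. We first recall the dressing method and state the result. We then build a matrix from the Jost solutions, show that it is rational in the spectral parameter, and remove its poles. Finally we classify the freak waves carried by one dark–bright soliton. Their formulas are dressings of the known type [7,9]. What is new is that there are no others, so that the integer law for the drift is a property of the equation.

*Darboux dressing and rigidity.* We scale the background amplitude to one and remove its phase $e^{2it}$. The vector NLSE for $u(x,t)\in\mathbb C^n$, $n\ge2$, becomes

$$iu_t+u_{xx}+2(|u|^2-1)u=0. \tag{1}$$

Its Lax pair is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, where

$$U=ik\sigma+Q,\qquad V=2ik^2\sigma+2kQ+i\sigma(Q^2-Q_x+1),\qquad Q=\begin{pmatrix}0&-u^\dagger\\ u&0\end{pmatrix}, \tag{2}$$

and $\sigma=\mathrm{diag}(1,-1,\dots,-1)$. We normalize $\Psi(0,0;k)=1$, so that $\Psi$ is entire in $k$.

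Take $\beta$ with $\mathrm{Im}\,\beta>0$ and a subspace $\mathcal N\subset\mathbb C^{n+1}$. Let $\pi$ be the orthogonal projector onto $\Psi(x,t;\beta)\mathcal N$, and let $\pi_{10}$ be its first column without the top entry. A *step at* $\beta$ is given by

$$\tilde u=u+2i(\beta^*-\beta)\pi_{10},\qquad T=1-\pi+\frac{k-\beta}{k-\beta^*}\,\pi. \tag{3}$$

Then $\tilde u$ solves (1), with fundamental matrix $T(x,t)\Psi T(0,0)^{-1}$ [16,17]. We have $T(\infty)=1$ and $T(k^*)^\dagger=T(k)^{-1}$. The step at $\beta$ with projector $1-\pi$ undoes (3).

Put $z=x+2it$. For $u=(1,0)$, the step at $i$ along the vector $(1,-1,\sqrt2e^{x+it})$ gives the dark–bright soliton

$$S=(\tanh x,\ \sqrt2\,e^{it}\,\mathrm{sech}\,x). \tag{4}$$

The vector $(z-\frac12,-z-\frac12,fe^{x+it})$, with $f>0$, gives the wave of Ref. [7] up to a unitary rotation:

$$u=\frac{\left(\frac32-2|z|^2+8it+f^2e^{2x},\ \ 4f(z^*-\frac12)e^{x+it}\right)}{\frac12+2|z|^2+f^2e^{2x}}. \tag{5}$$

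For $n>2$ we append zeros. After any number of steps at $i$ from a constant, the solution and the Taylor coefficients of $\Psi$ at $k=i$ are rational in $x,t,e^{x\pm it}$, by induction. We call these solutions *semi-rational*. In the scalar case the exponentials are absent.

Fix $\beta_1,\dots,\beta_m$ in the upper half-plane, with repetitions allowed, and let $E$ be the set of these points. Let $\mathcal D$ consist of all solutions obtained from a constant unit vector by successive steps at $\beta_1,\dots,\beta_m$. This family has a compact parameter space and is invariant under translations. Hence its members have uniformly bounded derivatives of every order, and it is compact under local smooth convergence.

We call a classical solution of (1) *admissible* if $u,u_x,u_{xx}$ are bounded on $\mathbb R^2$ and, for some unit vectors $q_\pm$,

$$u(x,0)=q_\pm+O(x^{-2}),\qquad x\to\pm\infty. \tag{6}$$

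**Theorem 1.** *Let $u$ be admissible, and suppose that*

$$\inf_{w\in\mathcal D}\|u(\cdot,t)-w(\cdot,t)\|_{L^2}\to0\qquad\text{as }t\to+\infty\text{ and as }t\to-\infty. \tag{7}$$

*Then $u$ is obtained from a constant unit vector by finitely many steps at points of $E\cup\{i\}$. In particular, $u$ is semi-rational if $E=\{i\}$.*

The approximating solution $w$ may change arbitrarily with $t$. The proof takes five lemmas, and the first four assume the hypotheses of the theorem.

We first note that a solution with bounded $u,u_x,u_{xx}$ is determined by its values at one time. If $d$ is the difference of two such solutions, then $|id_t+d_{xx}|\le C|d|$. For $I=\int e^{-|x|/R}|d|^2dx$ this gives

$$|I_t|\le C'I+R^{-2}\!\int e^{-|x|/R}|d_x|^2dx\le C'I+C''/R.$$

Gronwall's inequality and the limit $R\to\infty$ prove uniqueness. Bounded weak derivatives suffice here.

**Lemma 1.** *If $(x_l,t_l)\to\infty$, a subsequence of the translates $u(x_l+\cdot,t_l+\cdot)$ converges locally uniformly, together with its first $x$-derivative. The limit is $q_+$ or $q_-$ if $t_l$ is bounded, and lies in $\mathcal D$ if $|t_l|\to\infty$.*

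*Proof.* The derivatives $u_t$ and $u_{xx}$ are bounded, so $u$ and $u_x$ are uniformly continuous by interpolation. A subsequence therefore converges to a solution with bounded weak derivatives. At one time this limit equals $q_\pm$, by (6), or a member of $\mathcal D$, by (7) and compactness. Uniqueness extends the equality to all times. ∎

*Absence of radiation.* Let $\Omega$ be the upper half-plane with the cut $(0,i]$ removed. The function $\lambda=\sqrt{k^2+1}$ maps $\Omega$ onto the upper half-plane, and $0<\mathrm{Im}\,\lambda<\mathrm{Im}\,k$. Real $\lambda$ with $|\lambda|\ge1$ correspond to real $k$. The values $\pm\lambda\in(-1,1)$ correspond to the two sides of the cut.

Consider a constant unit vector $q$, and let $H_q$ be the plane spanned by $e_0=(1,0,\dots,0)$ and $(0,q)$. On $H_q$ the matrix $U$ has eigenvalues $\pm i\lambda$, and $V=2kU$. On $H_q^\perp$ we have $U=-ik$ and $V=-i(2k^2+1)$.

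As in higher-order scattering theory [18], we let the Lax pair act on $\wedge^j\mathbb C^{n+1}$, for $j=1,2$. The eigenvalue of $U$ with least real part is simple, and equals $\mu_1=i\lambda$ or $\mu_2=0$. With $p=k+\lambda$, its right and left eigenvectors are

$$r_1(q)=\begin{pmatrix}1\\-iq/p\end{pmatrix},\quad \ell_1(q)=\frac{p}{2\lambda}\left(1,\ iq^\dagger/p\right),\qquad r_2(q)=e_0\wedge(0,q),\quad \ell_2=r_2^\dagger .$$

They satisfy $\ell_jr_j=1$. At $t=0$, define the Jost solution $\phi_j$ and the adjoint Jost solution $\psi_j$ by

$$\phi_j\sim e^{\mu_jx}r_j(q_+)\quad(x\to+\infty),\qquad \psi_j\sim e^{-\mu_jx}\ell_j(q_-)\quad(x\to-\infty),$$

and put $a_j=\psi_j\phi_j$.

Their Volterra equations contain the background kernel $e^{-y(U-\mu_j)}$, $y\ge0$. Uniformly in $k$, it is bounded by $C$ for $j=2$ and by $C(1+\min(y,|\lambda|^{-1}))$ for $j=1$. The integral of the latter bound against $(1+y)^{-2}$ is $O(\ln(2+|\lambda|^{-1}))$. Iteration and (6) therefore give two facts.

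- The functions $\phi_2,\psi_2,a_2$ are holomorphic for $\mathrm{Im}\,k>0$. They are continuous and bounded for $\mathrm{Im}\,k\ge0$.
- The functions $e^{-i\lambda x}\phi_1$, $e^{i\lambda x}\psi_1$, $a_1$ are holomorphic for $\mathrm{Im}\,\lambda>0$ and continuous up to real $\lambda\ne0$. At fixed $x$ they are $O(1+|\lambda|^{-A})$ for some $A$. For large $k$ the bound is uniform in $x$.

Levinson's theorem [19] says that an integrable perturbation of a constant diagonalizable system has a basis of solutions $e^{\mu x}(r+o(1))$, with $r$ running through an eigenbasis. Call $\lim x^{-1}\ln|\Phi|$ the *rate* of a solution $\Phi$. For $k\in\Omega$, $\phi_j$ represents the space of solutions with the $j$ lowest rates at $+\infty$. Likewise, $\psi_j$ defines the space of solutions with the remaining rates at $-\infty$.

When $a_j\ne0$, these two spaces are complementary. Let $F_j$ project onto the first along the second. Its entries are bilinear in $\phi_j,\psi_j$, divided by $a_j$. Also $F_1F_2=F_2F_1=F_1$. We write $\hat E=E\cup E^*\cup\{\pm i\}$.

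**Lemma 2.** *We have $a_j=R_je^{\tau_j}$, where $R_j$ and $\tau_j$ are rational functions of $(k,\lambda)$. The zeros and poles of $R_j$ and the poles of $\tau_j$ lie over $\hat E$. For real $k$, $|R_j|=1$ and $\mathrm{Re}\,\tau_j=0$.*

*Proof.* We drop the index $j$ and take $k$ in a closed disc $\Delta\subset\Omega\setminus E$.

A solution with rate $\mathrm{Re}\,\mu$ at both ends behaves as $c_\pm e^{\mu x}r(q_\pm)$, with $c_\pm\neq0$ and $c_-/c_+=a$. At $t=0$ this follows from Levinson's theorem. It remains true at any $t$. Indeed, by Lemma 1 the evolution from time $0$ to time $t$ tends to that of $q_\pm$ as $x\to\pm\infty$, and the latter multiplies $r(q_+)$ and $r(q_-)$ by the same factor.

For large $t$, choose $w\in\mathcal D$ as in (7). Let $q$ be its seed and $T$ the product of its dressing matrices. The substitution $\Psi=T\Phi$ gives

$$\Phi_x=(U_q+B)\Phi,\qquad B=T^{-1}(Q_u-Q_w)T .$$

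The norm $\delta$ of $B$ in $L^2\cap L^\infty$ tends to zero as $t\to\infty$, because $u_x-w_x$ is bounded.

Write $r=r(q)$ and $\ell=\ell(q)$. We seek $\Phi=\exp[\mu x+\int_0^x\ell B(r+y)]\,(r+y)$ with $\ell y=0$. This requires

$$y_x=(U_q-\mu)y+(1-r\ell)B(r+y)-[\ell B(r+y)]\,y .$$

On $\ker\ell$ the spectrum of $U_q-\mu$ has positive real part. Integration from $+\infty$ and the contraction principle give a solution with $\|y\|_{L^2\cap L^\infty}=O(\delta)$. Both $B$ and $y$ vanish at infinity, so $T\Phi$ has rate $\mathrm{Re}\,\mu$ at both ends.

Choose sequences $x_\pm\to\pm\infty$ along which all the projectors in $T$ converge, and call the limiting matrices $T_\pm$. Then $T_\pm r=\rho_\pm r(q_\pm)$ for some scalars $\rho_\pm$, and

$$\ln|a|=\ln|\rho_-/\rho_+|-\lim\mathrm{Re}\int_{x_-}^{x_+}\ell Br\,dx+O(\delta^2). \tag{8}$$

The relation defining $\rho_\pm$ is rational in $(k,\lambda)$, so it holds identically. It shows that the zeros and poles of $\rho_\pm$ lie over $E\cup E^*$, with orders bounded in terms of $m$. It also shows that $|\rho_\pm|=1$ for real $k$, where $T_\pm$ is unitary. Only finitely many functions $|\rho_-/\rho_+|$ can therefore occur.

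The integrals in (8) are rational in $(k,\lambda)$ and regular at infinity, with poles of bounded order over $\hat E$. They are imaginary for real $k$, where $B$ is skew-Hermitian and $\ell=r^\dagger/|r|^2$. The real parts of all functions with these properties form a finite-dimensional space, which is closed under pointwise limits on $\Delta$.

Now let $t\to\infty$ along a sequence on which $|\rho_-/\rho_+|$ is fixed. We obtain $|a|=|Re^\tau|$ on $\Delta$. Absorbing a constant phase in $R$ and continuing analytically proves the lemma. ∎

On the line $t=0$ we now define

$$M=i\lambda(2F_1-F_2)-ik(1-F_2).$$

This matrix satisfies

$$M_x=[U,M],\qquad \det(\mu-M)=(\mu^2+k^2+1)(\mu+ik)^{n-1}. \tag{9}$$

**Lemma 3.** *The matrices $M$ and $F_2$ extend holomorphically to $\mathbb C\setminus\hat E$, and*

$$M(k^*)^\dagger=-M(k),\qquad M=ik\sigma+O(1)\quad(k\to\infty). \tag{10}$$

*On the open cut, away from $E$,*

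$$\psi_1(-\lambda)\phi_1(\lambda)=0,\qquad a_1(\lambda)a_1(-\lambda)=a_2(k). \tag{11}$$

*Proof.* We cross the cut by using the $t$-equation. This is where both limits in (7) are needed. Let $i\kappa\notin E$ with $0<\kappa<1$. Near this point let $\hat\lambda(k)$ be the branch with $\hat\lambda(i\kappa)=\lambda_0>0$. At $k=i\kappa$, the eigenvalues of the background $V$ have real parts $-2\kappa\lambda_0$, $0$ and $2\kappa\lambda_0$. The two extreme ones are simple.

For $\gamma=\pm\kappa\lambda_0$ and $k$ near $i\kappa$, consider

$$D=\partial_t-V(x,t;k)+\gamma:\ C_b^1(\mathbb R)\to C_b(\mathbb R).$$

If $u$ is replaced by a constant or by a member of $\mathcal D$, this operator has a uniformly bounded inverse. The reason is that the dressing matrix conjugates it to an operator with constant hyperbolic coefficients.

Take a partition $\sum_l\chi_l(t)^2=1$ with bounded overlap, supports of length $O(L)$, and $\chi_l'=O(1/L)$. By Lemma 1, for large $|x|$ the matrix $V$ is within $1/L$ of one of these model matrices on each support. Let $G_l$ be the corresponding inverse. Then $\sum_l\chi_lG_l\chi_l$ is a left and right inverse of $D$ up to $O(1/L)$. So $D$ has a uniformly bounded inverse for all large $|x|$.

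For bounded coefficients, this invertibility is equivalent to an exponential dichotomy on $\mathbb R$, with constants controlled by the bounds on the coefficients and the inverse [20]. Let $\Pi_+$ be the stable projector at $t=0$ for $\gamma=-\kappa\lambda_0$. Let $\Pi_-$ be the unstable projector for $\gamma=\kappa\lambda_0$. They are values of the Green function, up to sign, and are holomorphic in $k$. The Green functions decay uniformly, so Lemma 1 shows that $\Pi_\pm$ tend, at both ends of the $x$-axis, to the background projectors for the eigenvalues $\pm i\hat\lambda$.

Transport between two fixed values of $x$ is bounded uniformly in $t$. It therefore preserves stable and unstable spaces. Hence each of $\Pi_\pm$ extends to a single solution of $\Pi_x=[U,\Pi]$ on the whole line.

Off the cut, the range of $\Pi_\pm$ has rate $\mathrm{Re}(\pm i\hat\lambda)$ at both ends, and its row space has the opposite rate. Thus $(\Pi_+,\Pi_-)=(F_1,F_2-F_1)$ where $\hat\lambda=\lambda$, and the two are exchanged where $\hat\lambda=-\lambda$. On both sides,

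$$M=i\hat\lambda(\Pi_+-\Pi_-)-ik(1-F_2),$$

so $M$ is holomorphic across the cut. On the cut, $\Pi_\pm=F_1(\pm\hat\lambda)$ and $\Pi_\pm\Pi_\mp=0$. This is the first identity in (11). For the second, pair $\psi_1(\lambda)\wedge\psi_1(-\lambda)$ with $\phi_1(\lambda)\wedge\phi_1(-\lambda)$. By their asymptotics, these are $\psi_2$ and $\phi_2$ multiplied by reciprocal constants.

For real $k$, unitarity gives $|\psi_j||\phi_j|=1$, while Lemma 2 gives $|\psi_j\phi_j|=1$. Equality in the Cauchy–Schwarz inequality makes $\psi_j$ proportional to $\phi_j^\dagger$, so $F_j$ is Hermitian. The two limits of $M$ at $k=0$ agree, since $M$ has no jump on the cut. Schwarz reflection now extends $M$ and $F_2$.

For large $k$ the Jost estimates and Lemma 2 bound $F_j$, so $F_j$ is holomorphic at infinity. The equation $\partial_xF_1=[U,F_1]$ shows that $F_1(\infty)$ commutes with $\sigma$. Its top left entry is thus $0$ or $1$, and is independent of $x$ by continuity. For large $x$ and $k$ the range of $F_1$ is close to that of $e_0e_0^\dagger$. Hence $F_1(\infty)=e_0e_0^\dagger$, which gives (10). ∎

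*The branch point.* We must still exclude essential singularities. The obstacle is a factor such as $e^{ic/\lambda}$ in $a_1$. An analogous factor does occur for rogue waves of infinite order, which have slower tails [14]. Here it is ruled out by (6).

**Lemma 4.** *The matrix $M$ is rational in $k$.*

*Proof.* The Jost solutions have polynomial upper bounds, so it is enough to bound $|a_j|$ from below by a power of the distance to $E\cup\{i\}$. This is automatic where $a_j$ is holomorphic. It remains to show that $\tau_1$ has no pole at a point $\lambda_*\in(-1,1)$.

Put $s=\lambda-\lambda_*$. The upper bound on $a_1$ gives $\mathrm{Re}\,\tau_1\le C\ln(1/|s|)$ in an upper half-disc. This forces $\tau_1=ic/s+O(1)$ with $c$ real. Hence

$$\lambda a_1(\lambda)=C_0s^de^{ic/s}(1+O(s)),\qquad C_0\ne0,\quad d\in\mathbb Z .$$

Suppose that $c\ne0$. By (11), $\tau_1$ then has a pole at $-\lambda_*$ too. After exchanging the two points if necessary, we may assume $|a_1(-\lambda)|\le C|a_1(\lambda)|$ for small real $s$.

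We approximate $\lambda a_1$ by a function holomorphic in a full disc. Fix a large $K$, let $\varepsilon\to0$, and put $X=K/\varepsilon$. The plane represented by $\phi_2(X)$ is holomorphic in $k$ and close to $H_{q_+}$. Let $b$ be the vector in it whose orthogonal projection on $H_{q_+}$ is $r_1(q_+)$. In the same way, let $b'$ be the row in the plane of $\psi_2(-X)$ whose projection is $\lambda\ell_1(q_-)$. Since $k$ is a holomorphic function of $\lambda$ near $\lambda_*$,

$$J(s)=e^{2i\lambda X}\,b'\,\Psi(-X,0)\Psi(X,0)^{-1}b$$

is holomorphic for $|s|\le4\varepsilon$.

In this disc $|\mathrm{Im}\,\lambda|X\le4K$, so the background satisfies $\|e^{-yU}\|\le C_K(1+y)$ for $0\le y\le X$. Gronwall's inequality and (6), applied on $[0,X]$ and in adjoint form on $[-X,0]$, give $|J|\le\varepsilon^{-A}$ with $A=A(K)$.

Now let $\varepsilon\le s\le2\varepsilon$. Use the basis formed by $r_1(q_+;\pm\lambda)$ and an orthonormal basis of $H_{q_+}^\perp$. In it the perturbation is $O(\varepsilon^{-1}x^{-2})$, whose integral over $x\ge X$ is $O(1/K)$. The vectors $\phi_1(X;\pm\lambda)$ span the plane of $\phi_2(X)$. The same statements hold for rows at $-X$. Therefore

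$$b=\alpha_1e^{-i\lambda X}\phi_1(X;\lambda)+\alpha_2e^{i\lambda X}\phi_1(X;-\lambda),$$

$$b'/\lambda=\alpha_1'e^{-i\lambda X}\psi_1(-X;\lambda)+\alpha_2'e^{i\lambda X}\psi_1(-X;-\lambda),$$

with $\alpha_1,\alpha_1'=1+O(1/K)$ and $\alpha_2,\alpha_2'=O(1/K)$. The cross terms in $J$ vanish by (11). For $K$ large and $\varepsilon$ small this leaves

$$J=\lambda\left[\alpha_1\alpha_1'a_1(\lambda)+\alpha_2\alpha_2'e^{4i\lambda X}a_1(-\lambda)\right]=C_0s^de^{ic/s}(1+\vartheta),\qquad|\vartheta|\le\tfrac12 .$$

Consider the holomorphic function $J(s)/C_0+[J(s^*)/C_0]^*$. At the successive points of $[\varepsilon,2\varepsilon]$ where $e^{ic/s}=\pm1$, it alternates in sign and has modulus at least $s^d$. So it has at least a constant times $1/\varepsilon$ zeros in this interval. Jensen's formula on the disc of radius $2\varepsilon$ about one of these points allows only $O(\ln(1/\varepsilon))$ such zeros. This contradiction gives $c=0$. ∎

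*Undressing.* The last part of the proof adapts the factorization of rational loops into simple factors [17]. It is valid for $n=1$ as well.

**Lemma 5.** *If a matrix $M(x;k)$, rational in $k$, satisfies (9) and (10), then $u(\cdot,0)$ is obtained from a constant unit vector by finitely many steps at the poles of $M$ in the upper half-plane.*

*Proof.* Let $\beta$ be such a pole, and let $\mathcal O$ be the space of germs at $\beta$ of holomorphic $\mathbb C^{n+1}$-valued functions. Put $\mathcal L=\sum_{l=0}^nM^l\mathcal O$. By (9) and the Cayley–Hamilton theorem, $\mathcal L$ is the smallest $M$-invariant module containing $\mathcal O$. The quotient $\mathcal L/\mathcal O$ has finite positive dimension.

The space $\mathcal N=\{y\in\mathbb C^{n+1}:y/(k-\beta)\in\mathcal L\}$ is therefore nonzero. It is transported in $x$ by $\Psi(x,0;\beta)$, so it defines a step. For this step,

$$\mathcal O\subsetneq T^{-1}\mathcal O=\mathcal O+\mathcal N/(k-\beta)\subset\mathcal L .$$

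The matrix $TMT^{-1}$ satisfies (9) and (10) for the new potential, and has no poles at new points of the upper half-plane. It preserves $T\mathcal L\supset\mathcal O$, and $\dim(T\mathcal L/\mathcal O)<\dim(\mathcal L/\mathcal O)$. Finitely many steps thus remove all poles in the upper half-plane. By symmetry they remove those in the lower half-plane too.

We are left with $M=ik\sigma+M_0(x)$. The terms of order $k$ in $M_x=[U,M]$ show that $M_0-Q$ is block diagonal, and it is skew-Hermitian. For large $k$, the eigenvalues of $M$ are $\pm ik$ plus those of these blocks, up to $o(1)$. Comparison with (9) gives $M_0=Q$. Then (9) gives $Q_x=0$ and $|u|=1$. Undoing the steps proves the lemma. ∎

By Lemmas 3–5, $u$ agrees at $t=0$ with a finite dressing of a constant at points of $E\cup\{i\}$. By uniqueness they agree at all times. This proves Theorem 1.

*Freak waves on a dark–bright soliton.* We call an admissible solution *homoclinic* to the soliton (4) if

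$$\inf_{\xi\in\mathbb R,\ G\in U(n)}\|u(\cdot,t)-GS(\cdot-\xi,0)\|_{L^2}\to0,\qquad t\to\pm\infty. \tag{12}$$

Nothing is assumed about the motion of the center $\xi$.

We need some facts about the scalar rogue waves $v$, by which we mean the scalar solutions obtained from a unimodular constant by steps at $i$. Let $Z=(\zeta,\eta)$ denote a nonzero solution of the $2\times2$ Lax pair of $v$ at $k=i$, and put $\mathbf e=(1,-1)$.

**Lemma 6.** *After multiplication by a constant phase, $v=1+O(1/|z|)$. There is an integer $N\ge0$, the order of $v$, such that every $Z$ is a multiple of*

$$z^\nu\left(\mathbf e+O(1/|z|)\right),\qquad z\to\infty. \tag{13}$$

*Here $\nu=-N$ for the multiples of one solution $Y$, and $\nu=N+1$ for all other solutions. Every order occurs, and $N=0$ only for constant $v$. At fixed $t$, $v=1+O(x^{-2})$.*

*Proof.* For $v=1$, the solutions are the multiples of $Y=\mathbf e$ and of $(z-z_0)\mathbf e-\frac12(1,1)$, with $z_0\in\mathbb C$. We proceed by induction. By (13), a step along $Z$ gives

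$$\tilde v=v+4\zeta^*\eta/|Z|^2=-1+O(1/|z|).$$

At fixed $t$ the function $\zeta$ is rational in $x$, so $\zeta_x/\zeta=\nu/x+O(x^{-2})$. The equation $\zeta_x=-\zeta-v^*\eta$ then gives $\eta/\zeta=-1-\nu/x+O(x^{-2})$. Since $\nu$ is real, $\tilde v=-1+O(x^{-2})$.

Suppose that $Z$ is not a multiple of $Y$, and put $Z^\perp=(-\eta^*,\zeta^*)$. The new Lax pair has the solution

$$(1-\pi)Y=\det(Z,Y)\,Z^\perp/|Z|^2 ,$$

and the determinant is a nonzero constant. After the sign of $\tilde v$ is changed, this solution has the form (13) with $\nu=-N-1$. We take it as the new $Y$. A step along it undoes the previous step, while for $N=0$ a step along $Y$ only changes the sign of $v$. So steps along $Y$ produce nothing new.

It remains to find a second solution when $N\ge1$. Write it as $Y^\perp/|Y|^2+\omega Y$. Since $U(i)+U(i)^\dagger=-2\sigma$ and $V(i)+V(i)^\dagger=4iQ$, we find

$$d\omega=\frac{Y^\dagger(-2\sigma\,dx+4iQ\,dt)Y^\perp}{|Y|^4}=-z^{2N}dz+O(|z|^{2N-1})|dz| .$$

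Thus $\omega=-z^{2N+1}/(2N+1)+O(|z|^{2N})$, which gives (13) with $\nu=N+1$. ∎

**Theorem 2.** *The solutions homoclinic to (4) are exactly*

$$u=v\,g+\frac{4\zeta^*\left(\eta\,g+fe^{x+it}h\right)}{|\zeta|^2+|\eta|^2+f^2e^{2x}}, \tag{14}$$

*where $g,h\in\mathbb C^n$ are orthonormal, $f>0$, and $v$ and $(\zeta,\eta)$ are normalized as in Lemma 6. As $t\to\pm\infty$,*

$$u=g\tanh(x-\xi)+\sqrt2\,(\mp i)^\nu e^{it}\,h\,\mathrm{sech}(x-\xi)+O_{L^2}(|t|^{-1/2}),\qquad \xi=\nu\ln(2|t|)+\ln\frac{\sqrt2}{f}, \tag{15}$$

*where $\nu$ is the integer in (13). Every integer occurs. Up to translations and unitary rotations, $\nu=0$ only for the soliton (4), $\nu=1$ only for the waves (5), and $\nu=-1$ only for their mirror images.*

*Proof.* Condition (12) implies (7) with $m=1$ and $\beta_1=i$. In the proof of Lemma 2 we may take $w$ to be a rotated and translated soliton. Then $T_+$ is the identity on $H_q$, and $T_-$ preserves $H_q$ with determinant $(k-i)/(k+i)$. So $R_2$ is a constant multiple of this factor. Since $a_2$ is holomorphic at $i$, $\tau_2$ has no pole there. The only zero of $a_2$ in the upper half-plane is therefore a simple one at $i$.

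Near $i$, write $F_2=A_1(A_2A_1)^{-1}A_2$, where $A_1$ and $A_2$ are holomorphic frames of the planes of $\phi_2$ and $\psi_2$. The determinant of $A_2A_1$ has a simple zero. Hence $F_2$ has a simple pole, with a residue $P$ of rank one.

Make the step at $i$ with the $n$-dimensional space $\ker P$. Then

$$T^{-1}\mathcal O=(k-i)^{-1}\{y\in\mathcal O:F_2y\in\mathcal O\},$$

which is invariant under $F_2$ because $F_2^2=F_2$. So $\tilde F=TF_2T^{-1}$ has no pole at $i$, and by reflection none at $-i$. It is bounded at infinity, and hence independent of $k$.

The equation $\tilde F_x=[ik\sigma+\tilde Q,\tilde F]$ now shows that $\tilde F$ is block diagonal. Separating the blocks gives $\tilde F_x=0$ and $[\tilde Q,\tilde F]=0$. The range of $\tilde F$ contains $e_0$, so it is a fixed plane $H_g$, and $\tilde u(x,0)=v(x,0)g$ for a scalar function $v$. Lemma 5, applied to the restriction of $TMT^{-1}$ to $H_g$, shows that $v$ is a scalar rogue wave.

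The inverse step has rank one. Every solution of the Lax pair of $vg$ at $k=i$ has the form $(\zeta,\eta g+fe^{x+it}h)$. This gives (14) at $t=0$, and at all times by uniqueness. If $f=0$ or $(\zeta,\eta)=0$, then $u$ takes its values in a complex line, contrary to (12).

Conversely, (14) is a finite dressing, so its derivatives are bounded. It is exponentially close to $vg$ as $x\to+\infty$ and to $\tilde vg$ as $x\to-\infty$. Lemma 6 thus gives (6).

Define $\chi$ by $e^\chi=fe^x/(\sqrt2|z|^\nu)$. Inserting (13) in (14) gives, uniformly in $x$ for large $|t|$,

$$u=g\tanh\chi+\sqrt2\,(z^*/|z|)^\nu e^{it}\,h\,\mathrm{sech}\,\chi+O(1/|z|).$$

The $L^2$ norm of the remainder is $O(|t|^{-1/2})$. Moreover,

$$\chi=x-\xi-\frac\nu2\ln\left(1+\frac{x^2}{4t^2}\right),\qquad \frac{z^*}{|z|}=\mp i+O(|x/t|).$$

Replacing these two quantities by $x-\xi$ and $\mp i$ costs $O(|t|^{-2/3})$ pointwise for $|x|\le|t|^{1/3}$, and $O(e^{-|x|/2})$ elsewhere. This proves (15), and with it (12).

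By Lemma 6 every integer $\nu$ occurs. The values $\nu=0$ and $\nu=1$ both require $N=0$, where the explicit solutions $Z$ give translates of (4) and (5). Finally, the reflection $x\mapsto-x$ preserves admissibility and (12), and changes $\nu$ into $-\nu$. ∎

On a background of amplitude $a$, the center in (15) moves with velocity $\nu/(at)$. In a fiber, where $t$ is the propagation distance, doubling $t$ therefore shifts the pulse asymptotically by $\nu(\ln2)/a$, whatever the other parameters. This shift also bounds the height of the freak event. For $\nu\ge1$ the solution (14) is reached in $\nu$ steps of rank one, and each changes the field by at most $2a$. Together with reflection, this gives $|u|\le(2|\nu|+1)a$ for $\nu\ne0$. The background is modulationally unstable, so in practice the drift could be followed only until noise has grown.

*Conclusions.* Among admissible solutions, a wave that approaches a finite Darboux family in both time directions is exactly a Darboux solution. For the dark–bright soliton (4), this gives the complete list of homoclinic waves and labels them by an integer drift. The semi-rational waves of Ref. [7] are characterized by $\nu=1$. These are classification results and make no claim of stability. We have not determined whether the tail condition (6) can be weakened, and we have not treated backgrounds whose components have different wave numbers.
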